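# Match and vote: a short proof of trace reconstruction on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random string of length $k$ is broadcast down a $d$-ary tree with $n$ leaves, with substitutions, insertions and deletions on every edge. Andoni, Daskalakis, Hassidim and Roch proved that each bit of the root string can be estimated from the leaves when the insertion and deletion probabilities are $O(1/(k^{2/3}\log n))$. We give a short, self-contained proof. To compute the next bit of a parent, our algorithm finds in each child the first approximate occurrence of the last few bits computed, and takes a majority vote of the bits that follow. The analysis uses only union bounds and the inequalities of Markov and Hoeffding. It also removes the restrictions on $k$ and replaces the exponent $2/3$ by one that tends to $0$ as $d$ grows.

## 1. Introduction

### The model

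Take the complete $d$-ary tree of height $H\ge1$, with $n=d^H$ leaves. Each vertex $v$ carries a string $X_v$ over $\{\pm1\}$, whose positions are called *sites*. The root string $X$ is uniform in $\{\pm1\}^k$. Along each edge, each site of the parent undergoes the following operations, all independently:

- it is flipped with probability $p_{\rm sub}$;
- it is deleted with probability $p_{\rm del}$;
- a new uniform bit is inserted to its right with probability $p_{\rm ins}$.

A site that is not deleted has a *copy* in the child, possibly flipped. Insertions and deletions are called *indels*, and we put $p=p_{\rm ins}+p_{\rm del}$. Given the tree, the parameters and the leaf strings, we want to estimate $X$. Logarithms are natural.

### Previous results

The best previous result that I know of for this problem is the main theorem of Andoni, Daskalakis, Hassidim and Roch.

**Theorem A** ([1, Theorem 1.1]). *For all $\chi>0$ and $\beta=O(d^{-1}\log d)$ there are $\Phi,\Phi',\Phi''>0$ such that the following holds for $d$ large enough. If*
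$$(1-2p_{\rm sub})^2>\frac{\Phi\log d}{d},\qquad p<\frac{\Phi'}{k^{2/3}\log n},\qquad \Phi''\log^3 n<k<\mathrm{poly}(n),$$
*then a polynomial-time algorithm outputs a string $\widehat X$ which, with probability at least $1-\chi$, has length $k$ and satisfies $\mathbb P[\widehat X(j)=X(j)]>1-\beta$ for every $j$.*

I know of no proof other than theirs. Later work allows more indels but proves different statements.

- Andoni, Braverman and Hassidim [2] recover an unknown tree when $p=O(1/\log^2 n)$, using a weaker guarantee for the ancestral strings.
- Ganesh and Zhang [3] recover the tree at constant indel rates. They estimate block sums of the ancestral strings rather than individual bits.
- Fan and Roch [4] recover the root string at constant rates in the TKF91 model, on trees that branch densely near the root.

### What is new

We prove the following stronger theorem by a simpler argument.

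**Theorem 1.** *Let $0<\theta\le 1-2p_{\rm sub}$ and $0<\delta\le d^{-2}$. Put*
$$\varepsilon=e^{-\theta^2d/8},\qquad t=\lfloor \theta d/8\rfloor,\qquad w=\left\lceil 512\,\theta^{-2}\log(12nk^2/\delta)\right\rceil,$$
*and assume that*
$$\varepsilon\le\frac{\theta}{32}\qquad\text{and}\qquad p\le\frac{\delta}{16\,d\,w\,k^{1/t}}.\tag{1}$$
*The deterministic algorithm of Section 2 runs in time $O(nk^2w)$ and outputs $\widehat X\in\{\pm1\}^k$. There are an event $G$ with $\mathbb P[G]\ge1-2\delta$ and a random set $W\subseteq\{1,\dots,k\}$ such that:*

1. *on $G$, we have $\widehat X(j)=X(j)$ for every $j\notin W$;*
2. *given the locations of all indels, the events $\{j\in W\}$ are independent, and each has probability at most $\varepsilon$.*

Theorem A follows by choosing the parameters (Section 4), with no upper or lower bound on $k$. In the regime of Theorem A, the exponent $1/t$ is $O(1/\sqrt{d\log d})$, in place of $2/3$.

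The algorithm of [1] cuts each parent into islands of length $k^{1/3}$, each beginning with an anchor that must be free of indels. It compares siblings' anchors pairwise, decides which child suffered an insertion or a deletion, and maintains a shift for each child. The analysis takes eleven lemmas. It uses concentration of all string lengths, a stable subtree, a further "gateway" subtree for each site, and a coupling with an adversarial reconstruction process. Three changes remove most of this.

1. **Each child is matched against the parent's own estimate, afresh for every bit.** An indel spoils a few votes of one child, after which that child is automatically back in step. Indels never have to be detected or classified, and there are no islands or shifts.
2. **We take the first match.** Whatever lies beyond the correct position is then irrelevant. Lengths never have to be estimated, and the right end of a string is not a special case.
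3. **The possible errors are named in advance.** We define "weak" sites directly from the mutations, and show deterministically that errors occur only there. This replaces the gateway subtrees and the coupling.

**Credit.** From [1] I keep the bottom-up recursion, correlation tests on windows of logarithmic length, and the idea of conceding a few children to an adversary. Recursive majority was analysed by Mossel [5]. The recursion on bad children in Lemma 1 is also used in [1], following Mossel [6]. For independent traces of one string, voting with realignment appears in [7, 8], and locating an already reconstructed piece in each trace appears in [9, 10, 11]. No result of these papers is used below.

## 2. The algorithm

For strings $A,B$ and positions $j,i>w$, define the *score*
$$S(A,j;B,i)=\sum_{s=1}^{w}A(j-s)\,B(i-s).$$
It compares the $w$ bits before position $j$ of $A$ with the $w$ bits before position $i$ of $B$.

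Working up from the leaves, we compute a string $Y_v$ of length $2k$ for every vertex $v$. At a leaf, $Y_v$ is $X_v$, truncated or padded with $+1$'s. At an internal vertex $v$, for $j=1,\dots,2k$ in order, $Y_v(j)$ is the majority of the following votes, one from each child $u$.

> If $j\le w$, then $u$ votes $Y_u(j)$.
>
> If $j>w$, then $u$ votes $Y_u(i)$, where $i$ is the least index in $(w,2k]$ with $S(Y_v,j;Y_u,i)\ge\theta w/2$.

If there is no such $i$, the vote is $+1$. Ties are also resolved as $+1$. The output $\widehat X$ consists of the first $k$ bits of $Y_{\rm root}$. The tree has fewer than $2n$ vertices, so the running time is $O(nk^2w)$.

## 3. Proof of Theorem 1

We use Hoeffding's inequality [12]: if $Z$ is a sum of $m$ independent variables, each confined to an interval of length $b$, then for $a>0$ each of $\mathbb P[Z\ge\mathbb EZ+a]$ and $\mathbb P[Z\le \mathbb EZ-a]$ is at most $\exp(-2a^2/(mb^2))$.

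The first condition in (1) gives $\theta d/8\ge\theta^2d/8\ge\log 32$, so $t\ge3$. Note also that $w\ge H$.

Toss in advance a substitution coin, a deletion coin and an insertion coin for every edge and **every** position $j\ge1$. Heads means that the operation is applied to the $j$-th site of the parent. Coins beyond the end of the parent string have no effect. Write
$$I_j=\{\max(1,j-w),\dots,j\}.$$

### Bad vertices

Leaves are *good*. An internal vertex $v$ is *bad* if one of the following holds, and good otherwise. In (a) and (b) we count coins on all $d$ edges from $v$ to its children.

- **(a)** For some $j\le 2k$, at least $t$ indel coins at positions in $I_j$ show heads.
- **(b)** More than $k/H$ insertion coins at positions $1,\dots,2k$ show heads.
- **(c)** At least two children of $v$ are bad.

**Lemma 1.** *Each vertex is bad with probability at most $\delta$.*

*Proof.* We use induction on the height. For a fixed $j$, the heads probabilities of the coins in (a) sum to at most $2dwp$. A union bound over $j$ and over sets of $t$ coins, together with (1), gives
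$$\mathbb P[\text{(a)}]\le 2k\,(2dwp)^t\le 2(\delta/8)^t\le\delta/4.$$
By Markov's inequality,
$$\mathbb P[\text{(b)}]\le \frac{2kdp}{k/H}\le 2dwp\le\delta/8.$$
Whether a child is bad depends only on the coins in its own subtree, so these events are independent for different children. Hence $\mathbb P[\text{(c)}]\le\binom d2\delta^2\le\delta/2$. The three bounds sum to less than $\delta$. ∎

### Weak sites

No site of a leaf is weak. A site of an internal vertex is *weak* if, in at least $d/2-t$ children, it has a copy that is flipped or weak. This definition applies to good and bad vertices alike, and does not involve the algorithm.

**Lemma 2.** *Fix all indel coins. For every vertex $v$, the sites of $v$ are weak independently, each with probability at most $\varepsilon$.*

*Proof.* The indel coins determine which sites are copies of which. Whether a site is weak then depends only on the substitution coins of that site and of its descendants. These sets of coins are disjoint for distinct sites of $v$, which gives independence.

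For the bound, use induction on the height, and fix a site of an internal vertex. Each child contains a flipped or weak copy of it with probability at most
$$p_{\rm sub}+\varepsilon\le\frac12-\frac\theta2+\frac\theta{32},$$
independently of the other children. Since $t\le\theta d/8$, the threshold $d/2-t$ exceeds the expected number of such children by at least $\theta d/4$. By Hoeffding's inequality, the site is weak with probability at most $\exp(-2(\theta d/4)^2/d)=\varepsilon$. ∎

### Windows

Let $u$ be a child of $v$. A site $j$ of $v$ is *clean for $u$* if no indel coin of the edge $vu$ shows heads at a position in $I_j$. In that case the sites in $I_j$ are copied to consecutive sites of $u$. In particular, the position $i$ of the copy of $j$ satisfies $i=j$ if $j\le w$, and $i>w$ if $j>w$.

Let $E$ be the event that the following hold throughout the tree, for sites at positions at most $2k$.

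- **(E1)** Any $w$ consecutive sites of a vertex include at most $\theta w/16$ weak sites.
- **(E2)** If a site $j>w$ of $v$ is clean for $u$ and has copy $i$, then $S(X_v,j;X_u,i)>3\theta w/4$.
- **(E3)** In the same situation, $S(X_v,j;X_u,i')<\theta w/4$ whenever $w<i'<i$.

**Lemma 3.** $\mathbb P[E]\ge1-\delta$.

*Proof.* Fix all indel coins. Then $E$ is a fixed list of at most $2n(2k+4k^2)\le12nk^2$ inequalities. By the choice of $w$, it suffices to show that each fails with probability at most $e^{-\theta^2w/512}$.

In (E1), Lemma 2 shows that the count is a sum of $w$ independent indicators, with total mean at most $\theta w/32$. Hoeffding's inequality with $a=\theta w/32$ gives the required bound.

In (E2), the terms of the score are the signs of $w$ distinct substitution coins. They are independent, and each has mean at least $\theta$.

In (E3), we claim that the terms are independent uniform signs. The string $X_v$ is uniform, because its bits are distinct root bits or inserted bits, multiplied by signs independent of those bits. Fix also the substitution coins and inserted bits of the edge $vu$, which are independent of $X_v$. Site $i'-s$ of $u$ lies strictly to the left of site $i-s$, which is the copy of $j-s$. So it is either an inserted site or the copy of a site to the left of $j-s$. Therefore the bits
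$$X_v(1),\dots,X_v(j-s-1)$$
determine $X_u(i'-s)$, as well as all terms of the score with larger $s$. Given these bits, $X_v(j-s)$ is uniform, and hence so is the term $X_v(j-s)X_u(i'-s)$. This proves the claim.

Hoeffding's inequality with $a=\theta w/4$ now bounds each failure probability in (E2) and (E3) by $e^{-\theta^2w/32}$. ∎

### Errors occur only at weak sites

The remaining step is deterministic.

**Lemma 4.** *Suppose that $E$ holds. Let $v$ be a good vertex at depth $h$ whose string has length $|X_v|\le k(1+h/H)$. Then $Y_v(j)=X_v(j)$ at every site $j$ of $v$ that is not weak.*

*Proof.* Note that $|X_v|\le2k$, so the claim holds at leaves. We use induction on the height of $v$ and, for fixed $v$, on $j$. Since (b) fails at $v$, the string of each child has length at most $k(1+(h+1)/H)\le 2k$. So the lemma applies to every good child.

Fix a site $j$ of $v$ that is not weak. Call a child $u$ *reliable* if $u$ is good and $j$ is clean for $u$. Since (a) and (c) fail at $v$, at most $(t-1)+1=t$ children are unreliable.

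We claim that a reliable child $u$ votes $Y_u(i)$, where $i$ is the copy of $j$. If $j\le w$, this holds because $i=j$. Suppose that $j>w$, and let $w<i'\le i$. By the two induction hypotheses, $Y$ agrees with $X$, except at weak sites, on the $w$ sites before $j$ in $v$ and on the $w$ sites before $i'$ in $u$. By (E1), the scores
$$S(Y_v,j;Y_u,i')\qquad\text{and}\qquad S(X_v,j;X_u,i')$$
differ in at most $\theta w/8$ terms, and hence by at most $\theta w/4$. By (E2) and (E3), the first score is above $\theta w/2$ for $i'=i$ and below $\theta w/2$ for $i'<i$. So the algorithm selects $i$, as claimed.

A reliable child therefore votes $X_v(j)$ unless its copy of $j$ is flipped or weak. Since $j$ is not weak, fewer than $d/2-t$ children have such a copy. Even if all unreliable children vote wrongly, fewer than $d/2$ votes are wrong. Hence $Y_v(j)=X_v(j)$. ∎

Let $G$ be the event that the root is good and $E$ holds, and let $W$ be the set of weak sites of the root. Lemmas 1 and 3 give $\mathbb P[G]\ge1-2\delta$. Lemma 4 with $h=0$ is assertion 1 of Theorem 1, and Lemma 2 gives assertion 2. This proves Theorem 1. ∎

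## 4. Deduction of Theorem A

Let $d\ge3$ and $\chi,\beta\in(0,1)$ be arbitrary. We may assume that $p_{\rm sub}\le1/2$, since negating all strings at odd depth replaces $p_{\rm sub}$ by $1-p_{\rm sub}$. Put
$$\Phi=\max\Big\{32,\ \frac{8\log(3/\beta)}{\log d}\Big\},\qquad \theta=\sqrt{\frac{\Phi\log d}{d}},\qquad \delta=\min\Big\{\frac\chi2,\ \frac\beta4,\ \frac1{d^2}\Big\}.$$
Thus $\Phi=32$ whenever $\beta\ge3d^{-4}$, which covers $\beta$ of order $d^{-1}\log d$.

The substitution hypothesis of Theorem A says that $\theta<1-2p_{\rm sub}$. We have $\theta d\ge\theta^2d\ge32$, so
$$\varepsilon=d^{-\Phi/8}\le 1/d\le\theta/32.$$
This is the first condition in (1).

For the second, use $t\ge3$ and $\log(nk)\le7k^{1/6}\log n$. They show that there is $c=c(d,\chi,\beta)>0$ such that the second condition holds whenever
$$p\le\frac{c}{k^{1/2}\log n}.\tag{2}$$
With $\Phi'=c$, the indel hypothesis of Theorem A implies (2) for all $k$ and $n$.

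So Theorem 1 applies. The output always has length $k$, and $\mathbb P[G]\ge1-\chi$. Since $\varepsilon\le\beta/3$, every $j$ satisfies
$$\mathbb P[\widehat X(j)\ne X(j)\mid G]\le\frac{\varepsilon}{1-2\delta}<\beta
\qquad\text{and}\qquad
\mathbb P[\widehat X(j)\ne X(j)]\le\varepsilon+2\delta<\beta.$$
This proves Theorem A, whether its per-site probability is read conditionally on the good event or unconditionally. ∎

**The constants.** The constant $\Phi'$ above depends on $d$, as it does in [1, Section 3], where $p=\alpha/(4dk^{2/3}a)$ with $\alpha=O(1/d)$ and anchor length $a=\Omega(\log n)$. If constants independent of $d$ are preferred, then $\Phi'=\Phi''=1$ works for all sufficiently deep trees. Indeed, $p<1/(k^{2/3}\log n)$ implies (2) once $k>\log^3n\ge c^{-6}$. The appendix shows that for shallow trees some dependence on $d$ is unavoidable.

**The supplementary claims of [1].** That paper also notes that $\chi$ may be $o(1)$, that the agreement between $\widehat X$ and $X$ dominates an i.i.d. sequence, and that a partial alignment is obtained. The first two claims are contained in Theorem 1, since $\delta$ may depend on $n$ and $k$. For the third, the proof of Lemma 4 shows that the index selected in a reliable child is the true position of the copy.

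## Appendix. The constants must depend on $d$ for shallow trees

This appendix is not used in the proof. It shows that Theorem A cannot be read as giving constants that are uniform in both $d$ and $H$.

Fix any $\Phi,\Phi',\Phi''$. Take $H=1$, let $n=d\to\infty$, and set
$$m=\lceil\log^{15}d\rceil,\quad k=2m+1,\quad \theta=1-2p_{\rm sub}=\sqrt{\frac{2\Phi\log d}d},\quad p_{\rm del}=\frac{\Phi'}{2k^{2/3}\log d}.$$
Take $p_{\rm ins}=0$; a positive $p_{\rm ins}=o(1/(dk))$ changes all probabilities by $o(1)$. The three hypotheses of Theorem A hold for large $d$. Also $k\theta\to0$, and $\lambda=mp_{\rm del}$ is of order $\log^4d$.

Let $\pi_\ell$ be the probability that a leaf string has length $\ell$. Given this length, let $q_\ell(i,j)$ be the probability that its site $i$ is the copy of site $j$. For a root string $x$, a leaf equals $y\in\{\pm1\}^\ell$ with probability
$$\pi_\ell\,2^{-\ell}\Big(1+\theta\sum_{i,j}q_\ell(i,j)\,y_ix_j+O(k^2\theta^2)\Big).$$
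Consider two root strings that differ only in the middle bit. Since $\sum_i q_\ell(i,m+1)\le1$, the chi-squared divergence between their leaf distributions is
$$O\Big(\theta^2\sum_\ell\max_i\,\pi_\ell\, q_\ell(i,m+1)+k^4\theta^4\Big).$$

Prescribing $\ell$ and $i$ prescribes the numbers of deletions on both sides of the middle site. These are independent $\mathrm{Bin}(m,p_{\rm del})$ variables, so each summand is $O(1/\lambda)$. By Chebyshev's inequality, the lengths farther than $\lambda^{2/3}$ from the mean have total probability $O(\lambda^{-1/3})$. The sum is therefore $O(\lambda^{-1/3})$, and the divergence is $o(1/d)$.

The two joint laws of the $d$ leaves are thus at total variation distance $o(1)$, uniformly in the other root bits. Every estimator of the middle bit errs with probability $1/2-o(1)$.
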